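\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathbf{i}}
\numberwithin{equation}{section}

\begin{document}

\title[Domain of Convergence of Jack Unitary Characters]{The Domain of Convergence and Exponential Asymptotics of Jack Unitary Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest open set on which Jack unitary characters of $m$ variables converge along a Vershik-Kerov sequence, for every $m$ and every value $\theta>0$ of the Jack parameter. It is the $m$-th power of an explicit planar domain bounded by lemniscates. It contains the polyannulus on which convergence was conjectured by Cuenca, and it is strictly larger unless both are all of $(\C^*)^m$. Outside this set the characters grow exponentially, and we compute the rate of growth on all of $(\C^*)^m$. Inside it they factor into characters of one variable, with an error of optimal order $1/N$. The main tool is a norm estimate for the Knizhnik-Zamolodchikov system attached to a Jack polynomial.
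\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\GT_N$ be the set of signatures of length $N$, that is, of integer vectors $\lambda=(\lambda_1\geq\dots\geq\lambda_N)$. Fix $\theta>0$ and write $J_\lambda(x_1,\dots,x_N;\theta)$ for the monic Jack Laurent polynomial, whose parameter in the notation of \cite{M} is $1/\theta$. Following Cuenca \cite{Cu}, we call
\[
J_\lambda(z_1,\dots,z_m;N,\theta):=\frac{J_\lambda(z_1,\dots,z_m,1^{N-m};\theta)}{J_\lambda(1^N;\theta)}
\]
a \textit{Jack (unitary) character} of $m$ variables. At $\theta=1$ these are normalized irreducible characters of $U(N)$.

Okounkov and Olshanski \cite{OO} found the limits of Jack characters on the torus $\TT^m$, as $N\to\infty$. Cuenca \cite[Thm. 4.2]{Cu} extended the convergence to a small neighborhood of the torus, which shrinks as $m$ grows. He conjectured in \cite[Rem. 4.3]{Cu} that it holds on the largest polyannulus allowed by the singularities of the limit. We prove this conjecture, show that the convergence continues beyond the polyannulus, and determine exactly where it stops.

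\subsection{Asymptotics of Jack characters}

The positive entries of a signature $\lambda$ form a partition $\lambda^+$, and the absolute values of its negative entries form a partition $\lambda^-$. A sequence $\lambda(N)\in\GT_N$ is a \textit{Vershik-Kerov (VK) sequence} if the finite limits
\[
\alpha_i^\pm=\lim\frac{\lambda^\pm(N)_i}{N},\qquad
\beta_i^\pm=\lim\frac{\lambda^\pm(N)'_i}{N},\qquad
\delta^\pm=\lim\frac{|\lambda^\pm(N)|}{N}
\]
exist, where the prime denotes the conjugate partition. Put $\gamma^\pm=\delta^\pm-\sum_i(\alpha_i^\pm+\beta_i^\pm)$ and
\[
\Psi(z):=e^{\gamma^+(z-1)+\gamma^-(z^{-1}-1)}\prod_{i=1}^\infty
\frac{(1+\beta_i^+(z-1))(1+\beta_i^-(z^{-1}-1))}{(1-\alpha_i^+(z-1)/\theta)^\theta\,(1-\alpha_i^-(z^{-1}-1)/\theta)^\theta},
\]
with principal values of the powers. Throughout the paper $\theta>0$, an integer $m\geq1$ and a VK sequence are fixed but arbitrary, and we abbreviate
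\[
J_N(z_1,\dots,z_m):=J_{\lambda(N)}(z_1,\dots,z_m;N,\theta).
\]

For $\alpha\geq0$ and $z\in\C^*=\C\setminus\{0\}$, define
\begin{gather*}
C_\alpha:=\frac{\alpha^\alpha\theta^\theta}{(\alpha+\theta)^{\alpha+\theta}},\qquad
h_\alpha(z):=\ln\frac{C_\alpha|z|^{\alpha+\theta}}{|z-1|^\theta},\\
\Omega(\alpha):=\{z\in\C^*:\ \alpha(|z|-1)<\theta\ \text{ or }\ h_\alpha(z)<0\},\\
\DD:=\{z\in\C^*:\ z\in\Omega(\alpha_1^+)\text{ and }z^{-1}\in\Omega(\alpha_1^-)\}.
\end{gather*}
The main theorem of the paper says that $\DD^m$ is the exact domain of convergence.

\begin{thm}\label{thm:domain}
(a) The limit
\[
\lim_{N\to\infty}J_N(z_1,\dots,z_m)=\prod_{j=1}^m\Psi(z_j)
\]
holds uniformly on compact subsets of $\DD^m$.

(b) If an open set $W\subset(\C^*)^m$ is not contained in $\DD^m$, there is $c>0$ such that $\sup_W|J_N|\geq e^{cN}$ for all large $N$.
\end{thm}

The set $\DD$ contains the annulus
\begin{equation}\label{eq:annulus}
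\frac{\alpha_1^-}{\alpha_1^-+\theta}<|z|<1+\frac{\theta}{\alpha_1^+},
\end{equation}
so part (a) implies Cuenca's conjecture. It also contains the boundary circles of \eqref{eq:annulus}, except for their positive real points. For example, if $\theta=\alpha_1^+=1$ and $\alpha_1^-=0$, the annulus is $0<|z|<2$, whereas $\DD$ also includes the points with $|z|^2<4|z-1|$ and reaches $-2-2\sqrt2$ on the negative axis.

Part (b) comes from an exact formula for the rate of growth, which involves the first $m$ parameters $\alpha_i^+$ and $\alpha_i^-$. For $\alpha=(\alpha_1\geq\alpha_2\geq\dots\geq0)$ and $z\in(\C^*)^m$, let
\begin{equation}\label{eq:V}
V(z;\alpha):=\max\sum_{k=1}^r h_{\alpha_k}(z_{j_k}).
\end{equation}
The maximum is over the empty sum and over all sequences of distinct indices $j_1,\dots,j_r$ such that $|z_{j_1}|\geq\dots\geq|z_{j_r}|$ and $\alpha_r(|z_{j_r}|-1)\geq\theta$. Set
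\[
U(z):=V(z_1,\dots,z_m;\alpha^+)+V(z_1^{-1},\dots,z_m^{-1};\alpha^-).
\]

\begin{thm}\label{thm:growth}
The functions $N^{-1}\ln|J_N|$ converge to $U$ in $L^1_{\mathrm{loc}}((\C^*)^m)$, and pointwise on $(0,\infty)^m$.
\end{thm}

Taking Laplacians when $m=1$, we see that the counting measure of the zeros of $J_N$, divided by $N$, converges vaguely on $\C^*$ to a measure carried by $\partial\DD$. Our last result measures the speed of the factorization in Theorem \ref{thm:domain}.

\begin{thm}\label{thm:rate}
For each compact $K\subset\DD$,
\[
\sup_{z\in K^m}\Bigl|J_N(z_1,\dots,z_m)-\prod_{j=1}^mJ_N(z_j)\Bigr|=O(1/N).
\]
If $m\geq2$, $K$ is a neighborhood of $1$, and $\Psi$ is not a power of $z$, the left side is also at least $c/N$ for some $c>0$ and all large $N$.
\end{thm}

\subsection{Comments about the method and earlier work}

For $\theta=1$, the limit on the torus is due to Vershik and Kerov \cite{VK}, and Gorin and Panova \cite{GP} derived it from contour integrals. Cuenca obtained contour integrals for $m=1$ and all $\theta$, and pointed out that they give the annulus \eqref{eq:annulus} in that case. His passage to $m$ variables bounds $|J_N(z)|$ by its value at $(|z_1|,\dots,|z_m|)$. A bound of this kind cannot leave the polyannulus, because it ignores all cancellation. For multivariate Bessel functions, Assiotis and Najnudel \cite{AN} and Brennecken and R\"osler \cite{BR} proved analogous limits on a tube which, for general spectral parameters, has width proportional to $1/m$.

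Two features of our answer have precedents. Guionnet and Husson \cite{GH}, extending \cite{GM}, showed that in real and complex spherical integrals of finite rank with real arguments, the $k$-th largest argument is paired with the $k$-th outlying eigenvalue. The same pairing appears in \eqref{eq:V}, but for complex arguments one must also optimize over which variables take part. Lemniscates are known to attract the zeros of Gauss hypergeometric polynomials with large parameters \cite{DG}; such polynomials arise here when $m=1$ and $\lambda$ has a single row.

Our proof realizes $J_N$ as one coordinate of a vector that solves a Knizhnik-Zamolodchikov system. This correspondence is due to Matsuo \cite{Ma} and Cherednik \cite{Ch}, and the idea of differentiating the norm of such a vector along a path goes back to de Jeu \cite{dJ} and Opdam \cite{Op}. The new ingredient is Lemma \ref{lem:key}. It shows that, on the relevant subspace, an operator of norm $O(N)$ has norm only $O(\sqrt N)$, and this makes the estimates uniform in the rank. We use \cite{OO} to identify the limit. Theorem \ref{thm:rate} also uses the Pieri integral formula, in a form due to Kuznetsov, Mangazeev and Sklyanin \cite{KMS}.

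\subsection{Further research}

We do not describe $J_N$ on the boundary of $\DD^m$, or its subexponential factors outside $\DD^m$. The number of variables is fixed in all our statements, and it would be interesting to let it grow with $N$. We expect the method to apply to multivariate Bessel functions, but that case is not treated here.

\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the known results that we use. Section \ref{sec:system} contains the differential system and its estimates, and Section \ref{sec:paths} the paths along which they are applied. We prove Theorem \ref{thm:domain}(a) in Section \ref{sec:inside}, Theorems \ref{thm:growth} and \ref{thm:domain}(b) in Section \ref{sec:outside}, and Theorem \ref{thm:rate} in Section \ref{sec:rate}.

\section{Jack polynomials and Cherednik operators}\label{sec:prelim}

We write $\lambda=\lambda(N)$ and $t_+=\max(t,0)$, and we assume that $N$ is large. Constants $C$, $c$ and implied constants never depend on $N$. The VK conditions give
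\begin{equation}\label{eq:VK}
\sum_{i=1}^N|\lambda_i|=O(N),\qquad \frac{\lambda_k}{N}\to\alpha_k^+,\qquad\frac{\lambda_{N+1-k}}{N}\to-\alpha_k^-\qquad(k\text{ fixed}).
\end{equation}

\subsection{Jack polynomials}

The following facts are consequences of the branching rule and the evaluation identity; see \cite[Ch. VI.10]{M} or \cite[Sec. 1.3]{Cu}. The coefficients of $J_\lambda$ are nonnegative. As a Laurent polynomial in $x_1$, it has highest and lowest terms
\begin{equation}\label{eq:extreme}
x_1^{\lambda_1}J_{(\lambda_2,\dots,\lambda_N)}(x_2,\dots,x_N;\theta)\quad\text{and}\quad
x_1^{\lambda_N}J_{(\lambda_1,\dots,\lambda_{N-1})}(x_2,\dots,x_N;\theta).
\end{equation}
Moreover,
\begin{equation}\label{eq:eval}
J_\lambda(1^N;\theta)=\prod_{i<j}\frac{\Gamma(\lambda_i-\lambda_j+\theta(j-i+1))\,\Gamma(\theta(j-i))}{\Gamma(\lambda_i-\lambda_j+\theta(j-i))\,\Gamma(\theta(j-i+1))}.
\end{equation}

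\begin{thm}[\cite{OO}, Thm. 1.1]\label{thm:OO}
For a VK sequence, $J_N(z_1,\dots,z_m)\to\prod_j\Psi(z_j)$ uniformly on $\TT^m$.
\end{thm}

\subsection{Cherednik operators}

Give the Laurent polynomials in $x_1,\dots,x_N$ the scalar product $\langle f,g\rangle=\int_{\TT^N}f\bar g\prod_{j<k}|x_j-x_k|^{2\theta}$, where the integral is against Haar measure. Let $s_{jk}$ exchange $x_j$ and $x_k$, and put
\[
D_j:=x_j\frac{\partial}{\partial x_j}+\theta\sum_{k\neq j}\frac{x_j}{x_j-x_k}(1-s_{jk}),\qquad
Y_j:=D_j+\theta\sum_{k<j}s_{jk},\qquad \ell_i:=\lambda_i+\theta(N-i).
\]

\begin{thm}[\cite{Op}; \cite{BF}, Secs. 1--2]\label{thm:cherednik}
There is a finite-dimensional space $\HH_\lambda$, spanned by Laurent polynomials with real coefficients and stable under $S_N$ and all $Y_j$, with the following properties.
\begin{enumerate}
\item The group $S_N$ acts unitarily, and the $Y_j$ are commuting self-adjoint operators.
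\item Every joint eigenvalue of $(Y_1,\dots,Y_N)$ on $\HH_\lambda$ is a permutation of $(\ell_1,\dots,\ell_N)$.
\item The symmetric elements of $\HH_\lambda$ are the multiples of $J_\lambda$.
\end{enumerate}
\end{thm}

The space $\HH_\lambda$ is spanned by the nonsymmetric Jack polynomials indexed by the permutations of $\lambda$. Our $Y_j$ are the operators $\theta\xi_j+\theta(N-1)$ of \cite{BF}, with the order of the variables reversed. Signatures reduce to partitions on multiplying by a power of $x_1\cdots x_N$.

From now on all operators act on $\HH_\lambda$. Permutations conjugate the $D_j$ into each other, and $D_1=Y_1$. So each $D_j$ is self-adjoint with spectrum in $[\ell_N,\ell_1]$, and $\|D_j\|=O(N)$.

\subsection{Subharmonic functions}

We need the standard compactness theorem, together with Hartogs' lemma.

\begin{thm}[\cite{H}, Thm. 4.1.9]\label{thm:hartogs}
Let $\psi_N$ be subharmonic functions on a connected open set, locally uniformly bounded above. Unless they tend to $-\infty$ locally uniformly, a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $\psi$. Along any such subsequence,
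\[
\limsup_N\ \sup_K(\psi_N-f)\leq\sup_K(\psi-f)
\]
for every compact set $K$ and continuous function $f$ on $K$.
\end{thm}

\section{A differential system for Jack characters}\label{sec:system}

\subsection{The system}

Choose an orthonormal basis $\{e_a\}$ of $\HH_\lambda$ consisting of Laurent polynomials with real coefficients. The holomorphic function $v(x):=\sum_ae_a(x)\,e_a$ takes values in $\HH_\lambda$, and $\langle v(x),f\rangle=f(x)$ whenever $f\in\HH_\lambda$ has real coefficients. The operators $D_j$ and $s_{jk}$ are self-adjoint and preserve real coefficients. Pairing with all such $f$ therefore shows that $s_{jk}v(x)=v(s_{jk}x)$ and
\begin{equation}\label{eq:KZ}
x_j\frac{\partial v}{\partial x_j}=D_jv-\theta\sum_{k\neq j}\frac{x_j}{x_j-x_k}(1-s_{jk})v,
\end{equation}
provided that $x_j\neq x_k$ for all $k\neq j$. In particular $v(1^N)$ is symmetric, so it equals $J_\lambda(1^N;\theta)J_\lambda/\|J_\lambda\|^2$. Define
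\[
u_N(z_1,\dots,z_m):=\frac{v(z_1,\dots,z_m,1^{N-m})}{\|v(1^N)\|}.
\]
Then $J_N(z)=\langle u_N(z),J_\lambda\rangle/\|J_\lambda\|$, whence
\begin{equation}\label{eq:Jleu}
|J_N(z)|\leq\|u_N(z)\|.
\end{equation}

Put $n:=N-m+1$. For $j\leq m$, let $\Pi_j$ be the orthogonal projection onto the vectors invariant under the permutations of $\{j,m+1,\dots,N\}$. The vector $u_N(z)$ is invariant under the permutations of $\{m+1,\dots,N\}$, and on such vectors $1+\sum_{k>m}s_{jk}=n\Pi_j$. Thus \eqref{eq:KZ} becomes
\begin{equation}\label{eq:system}
z_j\frac{\partial u_N}{\partial z_j}=D_ju_N-\frac{\theta nz_j}{z_j-1}(1-\Pi_j)u_N-\theta\sum_{k\leq m,\ k\neq j}\frac{z_j}{z_j-z_k}(1-s_{jk})u_N
\end{equation}
on the set $X$ of points of $(\C^*\setminus\{1\})^m$ with distinct coordinates. This system is linear, $X$ is connected and $u_N\not\equiv0$, so $u_N$ has no zeros on $X$.

For a unit vector $u\in\HH_\lambda$ and $j\leq m$, let
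\[
\mu_j:=\langle D_ju,u\rangle,\qquad q_j:=\|(1-\Pi_j)u\|^2\in[0,1].
\]

\begin{prop}\label{prop:energy}
Let $z(\tau)$ be an absolutely continuous path in $X$, and put $\rho_j=\ln|z_j|$ and $\eta_j=\ln|z_j-1|$. For almost every $\tau$,
\begin{equation}\label{eq:energy}
\frac{d}{d\tau}\ln\|u_N(z(\tau))\|\leq\sum_{j=1}^m\bigl(\dot\rho_j\mu_j-\theta n\dot\eta_jq_j\bigr)+2\theta\sum_{j<k}\frac{|\dot z_j-\dot z_k|}{|z_j-z_k|},
\end{equation}
where $\mu_j$ and $q_j$ are evaluated at $u=u_N/\|u_N\|$.
\end{prop}

\begin{proof}
Multiply \eqref{eq:system} by $\dot z_j/z_j$, pair with $u_N$, sum over $j$ and take real parts. All the operators are self-adjoint, and $\Re(\dot z_j/z_j)=\dot\rho_j$, $\Re(\dot z_j/(z_j-1))=\dot\eta_j$. For the last sum, combine the terms $(j,k)$ and $(k,j)$ and use $0\leq1-s_{jk}\leq2$.
\end{proof}

\subsection{Estimates uniform in the rank}

\begin{lem}\label{lem:key}
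For $j\leq m$, we have $\|\Pi_jD_j\Pi_j\|=O(1)$ and $\|D_j\Pi_j\|=O(\sqrt N)$.
\end{lem}

\begin{proof}
Conjugating by a permutation, we may take $j=m$. Let $f$ be a unit vector in the range of $\Pi_m$. For each $k$, fewer than $m$ of the transpositions $s_{ik}$, $i<k$, fail to fix $f$. Hence
\begin{equation}\label{eq:Yf}
Y_kf=D_kf+\theta(k-1)f+r_k,\qquad\|r_k\|\leq2\theta m.
\end{equation}
By symmetry, $\langle D_kf,f\rangle$ and $\|D_kf\|$ do not depend on $k\geq m$. For every $k$ they are $O(N)$. By Theorem \ref{thm:cherednik}(2) and \eqref{eq:VK}, the operators $\sum_kY_k$ and $\sum_kY_k^2$ are the scalars
\[
\sum_i\ell_i=\theta\sum_{k=1}^N(k-1)+O(N),\qquad\sum_i\ell_i^2=\theta^2\sum_{k=1}^N(k-1)^2+O(N^2).
\]
Pair \eqref{eq:Yf} with $f$ and sum over $k$. This gives $\sum_k\langle D_kf,f\rangle=O(N)$, so $n\langle D_mf,f\rangle=O(N)$. The first estimate follows, as $\Pi_mD_m\Pi_m$ is self-adjoint.

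Next, sum the squared norms of both sides of \eqref{eq:Yf}. The vectors $r_k$ contribute $O(N^2)$ in total, and the terms $\theta^2\sum(k-1)^2$ cancel. What remains is
\[
\sum_k\|D_kf\|^2+2\theta\sum_k(k-1)\langle D_kf,f\rangle=O(N^2).
\]
The second sum is $O(N^2)$ by the first estimate. Therefore $n\|D_mf\|^2=O(N^2)$.
\end{proof}

Variables outside and inside the unit circle will be governed by the respective quantities
\[
\mu_j^+:=\mu_j-\theta nq_j,\qquad\mu_j^-:=-\mu_j.
\]

\begin{lem}\label{lem:mu}
The following bounds hold for either sign and all unit vectors $u\in\HH_\lambda$.

(a) If $\alpha>\alpha_1^\pm$, then $\mu_j^\pm\leq\alpha nq_j+C$, where $C$ depends on $\alpha$.

(b) There are numbers $\epsilon_N\to0$ such that, for all $a\geq0$ and $I\subset\{1,\dots,m\}$,
\[
\frac1n\sum_{j\in I}\mu_j^\pm\leq a\sum_{j\in I}q_j+\sum_{k=1}^m(\alpha_k^\pm-a)_++\epsilon_N.
\]
\end{lem}

\begin{proof}
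Let $b_j=(1-\Pi_j)u$. Expanding $u=\Pi_ju+b_j$ and using Lemma \ref{lem:key}, we get
\begin{equation}\label{eq:cross}
|\mu_j-\langle D_jb_j,b_j\rangle|\leq C+C\sqrt{Nq_j}.
\end{equation}
For any $\epsilon>0$, the right side is at most $\epsilon nq_j+C_\epsilon$. Also $\ell_Nq_j\leq\langle D_jb_j,b_j\rangle\leq\ell_1q_j$, with $\ell_1/n\to\theta+\alpha_1^+$ and $\ell_N/n\to-\alpha_1^-$. This proves (a).

For (b), define by functional calculus
\[
R_j^+:=(Y_j/n-\theta-a)_+,\qquad R_j^-:=(-Y_j/n-a)_+.
\]
Since $\|Y_j-D_j\|\leq\theta m$, we have $\|Y_j\Pi_j\|=O(\sqrt N)$. Since $a\geq0$, we have $(R_j^\pm)^2\leq Y_j^2/n^2$. Hence $\|R_j^\pm\Pi_j\|=O(N^{-1/2})$, uniformly in $a$. Together with \eqref{eq:cross}, this gives
\[
\mu_j^\pm/n\leq aq_j+\langle R_j^\pm b_j,b_j\rangle+O(N^{-1/2})=aq_j+\langle R_j^\pm u,u\rangle+O(N^{-1/2}).
\]
By Theorem \ref{thm:cherednik}(2), on a joint eigenvector the operators $Y_j$, $j\in I$, take values $\ell_i$ with distinct indices $i$. Therefore
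\[
\sum_{j\in I}R_j^+\leq\sum_{k=1}^m(\ell_k/n-\theta-a)_+,\qquad\sum_{j\in I}R_j^-\leq\sum_{k=1}^m(-\ell_{N+1-k}/n-a)_+,
\]
and (b) follows from \eqref{eq:VK}.
\end{proof}

\section{Asymptotics of Jack characters: paths and outline of the proofs}\label{sec:paths}

\subsection{A family of paths}

For $|w|>1$, $\tau>0$ and $\alpha\geq0$, set
\[
\Delta(w):=\theta\ln\frac{|w-1|}{|w|-1}\geq0,\qquad p(\tau):=\frac{\theta}{e^\tau-1},\qquad g_\alpha(\rho):=\int_0^\rho(\alpha-p(\tau))_+\,d\tau.
\]
The function $g_\alpha(\ln|w|)$ vanishes if $\alpha(|w|-1)\leq\theta$, and direct integration gives
\begin{equation}\label{eq:hg}
h_\alpha(w)=g_\alpha(\ln|w|)-\Delta(w)\qquad\text{if }\alpha(|w|-1)\geq\theta.
\end{equation}
For $w=re^{\ii\phi}$ with $r>1$ and $|\phi|\leq\pi$, we have
\begin{equation}\label{eq:angle}
\sin^2(\phi/2)=\bigl(e^{2\Delta(w)/\theta}-1\bigr)\frac{(r-1)^2}{4r}.
\end{equation}
So $|\phi|$ is increasing in $\Delta$ and nondecreasing in $r$. For fixed $\phi$, the quantity $\Delta$ is nonincreasing in $r$, and it tends to $0$ uniformly in $\phi$ as $r\to\infty$.

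By \eqref{eq:hg}, the open set $\DD$ contains no positive real point outside the annulus \eqref{eq:annulus}. Thus $\Psi$ is holomorphic on $\DD$. Also $\DD$ is connected: any of its points can be rotated to the negative axis and then moved to $-1$ within $\DD$, because $h_\alpha(-r)$ increases with $r$.

\begin{df}\label{df:path}
Let $T$ be a nondecreasing Lipschitz function on $[0,\infty)$ that vanishes near $0$. For $|w|>1$, the \textit{$T$-path} from $1$ to $w$ stays in a closed upper or lower half-plane containing $w$, and has two legs. The first leg $z(\tau)$, $0<\tau\leq\ln|w|$, is defined by
\[
|z(\tau)|=e^\tau,\qquad\Delta(z(\tau))=d(\tau):=\min\{T(\tau),\Delta(w)\}.
\]
The second leg follows the circle $|z|=|w|$ to $w$. For $|w|=1$ there is only the second leg. For $|w|<1$, the $T$-path to $w$ is the image under $z\mapsto1/z$ of the $T$-path to $1/w$, with the same function $d(\tau)$.
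\end{df}

By \eqref{eq:angle}, the path is well defined and absolutely continuous, and $|z|$ and $|\arg z|$ are monotone along it. So its length is bounded when $w$ ranges over a compact subset of $\C^*$.

Suppose that $z_j$ follows a $T$-path. On the first leg, $\dot\rho_j=1$ and $\theta\dot\eta_j=\theta+p+\dot d$ if $|w|>1$, while $\dot\rho_j=-1$ and $\theta\dot\eta_j=p+\dot d$ if $|w|<1$. On the second leg, $\dot\rho_j=0$ and $\dot\eta_j\geq0$. The $j$-th term in \eqref{eq:energy} therefore satisfies
\begin{equation}\label{eq:legs}
\dot\rho_j\mu_j-\theta n\dot\eta_jq_j\quad
\begin{cases}
=\mu_j^\pm-n(p+\dot d)q_j&\text{on the first leg},\\
\leq0&\text{on the second leg},
\end{cases}
\end{equation}
where $\pm$ is the sign of $\ln|w|$.

\subsection{Outline of the proofs}

The points of $\DD$ can be reached by paths on which $p+\dot d$ stays above $\alpha_1^\pm$. Along these paths Lemma \ref{lem:mu}(a) keeps $\|u_N\|$ bounded, and convergence follows from Montel's theorem. For a general point, we move several variables at once and use Lemma \ref{lem:mu}(b); the best choice of $T$ gives the upper bound $U$. Jensen's formula shows that this bound is attained on certain large tori, and the maximum principle spreads the equality everywhere.

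\section{Inside the domain: proof of Theorem \ref{thm:domain}(a)}\label{sec:inside}

\begin{prop}\label{prop:bounded}
For each compact $K\subset\DD$, the norms $\|u_N(z)\|$ are bounded uniformly in $N$ and $z\in K^m$.
\end{prop}

\begin{proof}
We use induction on $m$. With no variables, $\|u_N\|=1$. For the inductive step, write $z=(z',w)$ with $z'=(z_1,\dots,z_{m-1})$, and note that $u_N(z',1)=u_N(z')$. So we may assume $w\neq1$.

\textbf{Step 1.} Choose $\delta>0$ so that the closed $\delta$-neighborhood $K'$ of $K$ lies in $\DD$. The set $\{(\alpha,w):w\in\Omega(\alpha)\}$ is open in $[0,\infty)\times\C^*$. Hence there are $\tilde\alpha^\pm>\alpha_1^\pm$ such that $w^{\pm1}\in\Omega(\tilde\alpha^\pm)$ for all $w\in K$.

Fix $w\in K$, and let $\Gamma$ be the $T$-path to $w$ for $T=g_{\tilde\alpha^\pm}$, with the sign of $\ln|w|$. (If $|w|=1$, the choice of $T$ is immaterial.) By \eqref{eq:hg}, we have $d(\tau)=T(\tau)$ on the whole first leg. There
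\[
p+\dot d=p+(\tilde\alpha^\pm-p)_+\geq\tilde\alpha^\pm.
\]
By Lemma \ref{lem:mu}(a), the expression \eqref{eq:legs} is at most $C$ on the first leg.

\textbf{Step 2.} Let $z'\in(K')^{m-1}$ have distinct coordinates, none of them on $\Gamma$. Move the last variable along $\Gamma$. Apart from its initial point, this path lies in $X$. Integrating \eqref{eq:energy}, and using the continuity of $u_N$ at the initial point, we obtain
\[
\ln\|u_N(z',w)\|\leq\ln\|u_N(z')\|+C+2\theta\sum_{k<m}\int_\Gamma\frac{|d\zeta|}{|\zeta-z_k|},
\]
with $C$ independent of $w\in K$ and $z'$. The term $\ln\|u_N(z')\|$ is bounded above by the inductive hypothesis for $K'$.

\textbf{Step 3.} The last inequality holds for almost all $z'\in(K')^{m-1}$, and its left side is plurisubharmonic in $z'$. Average it over the polydisc of radius $\delta$ centered at any point of $K^{m-1}$. The mean of $|\zeta-z_k|^{-1}$ over a disc of radius $\delta$ is at most $2/\delta$, and the length of $\Gamma$ is bounded. The submean inequality now gives the required bound at the center.
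\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}(a)]
By \eqref{eq:Jleu}, Proposition \ref{prop:bounded} and Montel's theorem, the $J_N$ form a normal family on $\DD^m$. By Theorem \ref{thm:OO}, every subsequential limit equals $\prod_j\Psi(z_j)$ on $\TT^m$. Since $\DD^m$ is connected, and holomorphic functions on it are determined by their values on $\TT^m$, the equality holds on all of $\DD^m$.
\end{proof}

\section{Outside the domain: proof of Theorems \ref{thm:growth} and \ref{thm:domain}(b)}\label{sec:outside}

\subsection{The function $V$ and its dual description}

Fix $\alpha=(\alpha_1\geq\alpha_2\geq\dots\geq0)$ and $z\in(\C^*)^m$. Call an index $j$ \textit{outer} if $|z_j|>1$, and then write $\rho_j=\ln|z_j|$ and $\Delta_j=\Delta(z_j)$. Put $f_k:=(\alpha_k-p)_+$ for $k\geq1$, and $f_0:=f_1$. The function $f_k(\tau)$ is nondecreasing in $\tau$ and nonincreasing in $k$.

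For a set $S=\{j_1,\dots,j_r\}$ of outer indices with $\rho_{j_1}\geq\dots\geq\rho_{j_r}$, let $\nu_S(\tau):=\#\{j\in S:\rho_j>\tau\}$ and
\begin{equation}\label{eq:F}
F(S):=\sum_{k=1}^r\bigl(g_{\alpha_k}(\rho_{j_k})-\Delta_{j_k}\bigr)=\int_0^\infty\sum_{k=1}^{\nu_S(\tau)}f_k(\tau)\,d\tau-\sum_{j\in S}\Delta_j.
\end{equation}
If $g_{\alpha_r}(\rho_{j_r})=0$, removing $j_r$ does not decrease $F(S)$. So \eqref{eq:hg} gives
\[
V(z;\alpha)=\max_SF(S).
\]
Call $j$ \textit{large} if $\alpha_1(|z_j|-1)\geq\theta$. The same observation shows that it suffices to maximize over sets of large indices. In particular, $V$ and $U$ are continuous.

The next lemma is a form of linear programming duality for an assignment problem. We prove it directly.

\begin{lem}\label{lem:dual}
There is a Lipschitz function $T$ with $T(0)=0$ and $0\leq T'\leq f_1$ almost everywhere, such that
\begin{equation}\label{eq:dual}
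\int_0^\infty\sum_{k=1}^m(f_k-T')_+\,d\tau+\sum_{j\text{ outer}}\bigl(T(\rho_j)-\Delta_j\bigr)_+=V(z;\alpha).
\end{equation}
\end{lem}

\begin{proof}
Let $S$ maximize $F$, and write $\nu=\nu_S$. Let $i$ range over the outer indices not in $S$ and over an extra index $0$, for which $\rho_0=\Delta_0=0$. Define
\[
T_i(\rho):=\begin{cases}
\Delta_i+\int_{\rho_i}^\rho f_{\nu(\tau)}(\tau)\,d\tau,&\rho\geq\rho_i,\\[2pt]
\Delta_i-\int_\rho^{\rho_i}f_{\nu(\tau)+1}(\tau)\,d\tau,&\rho\leq\rho_i,
\end{cases}
\qquad T:=\min_iT_i.
\]
Then $f_{\nu+1}\leq T'\leq f_\nu$ almost everywhere, and $T(\rho_i)\leq\Delta_i$.

Now use the maximality of $S$ and the integral formula in \eqref{eq:F}. Adding $i\neq0$ to $S$ changes $F$ by $-T_i(0)$. Hence $T_i(0)\geq0=T_0(0)$, and $T(0)=0$. Replacing $j\in S$ by $i$, or just removing $j$ when $i=0$, changes $F$ by $\Delta_j-T_i(\rho_j)$. Hence $T(\rho_j)\geq\Delta_j$ for $j\in S$.

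The left side of \eqref{eq:dual} therefore equals
\[
\int_0^\infty\sum_{k=1}^{\nu(\tau)}(f_k-T')\,d\tau+\sum_{j\in S}\bigl(T(\rho_j)-\Delta_j\bigr).
\]
This is $F(S)$, because $\int_0^\infty\nu T'\,d\tau=\sum_{j\in S}T(\rho_j)$.
\end{proof}

\subsection{The upper bound}

Let $\psi_N:=N^{-1}\ln|J_N|$. The coefficients of $J_N$ are nonnegative with sum $1$, and its exponents are $O(N)$. So the subharmonic functions $\psi_N$ are locally uniformly bounded above on $(\C^*)^m$, and $\psi_N(1^m)=0$. By Theorem \ref{thm:hartogs}, every subsequence has a further subsequence converging in $L^1_{\mathrm{loc}}$ and almost everywhere to a subharmonic function. Fix one such subsequence and call its limit $\psi$. Our task is to show that $\psi=U$ almost everywhere.

\begin{prop}\label{prop:upper}
We have $\psi\leq U$ on $(\C^*)^m$.
\end{prop}

\begin{proof}
By the submean inequality and the continuity of $U$, it suffices to consider a point $z$ with all $|z_j|\neq1$. Let $T^+$ and $T^-$ be given by Lemma \ref{lem:dual} for $(z,\alpha^+)$ and $(z^{-1},\alpha^-)$. Choose $\tau_0>0$ smaller than all $|\ln|z_j||$, and so small that $e^{\pm\tau_0}$ lie in the annulus \eqref{eq:annulus}. Then $T^\pm$ vanish on $[0,\tau_0]$.

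\textbf{Step 1.} We build a path that ends at $z$. Its $j$-th coordinate follows the $T^\pm$-path to $z_j$, starting from $e^{\pm\tau_0}$, where $\pm$ is the sign of $\ln|z_j|$. First the outer coordinates run through their first legs simultaneously, with the common parameter $\tau$, each stopping when $\tau=\rho_j$. Next the remaining coordinates do the same. Finally all the second legs are traversed.

Consider the first stage, and write $T=T^+$. The moving coordinates at time $\tau$ are those in $I=\{j:\rho_j>\tau\}$. Let $d_j=\min\{T,\Delta_j\}$, so that $0\leq\dot d_j\leq T'$. Apply \eqref{eq:legs} and Lemma \ref{lem:mu}(b) with $a=p+T'$. For every unit vector $u$, we get
\[
\frac1n\sum_{j=1}^m\bigl(\dot\rho_j\mu_j-\theta n\dot\eta_jq_j\bigr)\leq\sum_{j\in I}(T'-\dot d_j)+\sum_{k=1}^m(f_k-T')_++\epsilon_N.
\]
Since $\int_0^{\rho_j}(T'-\dot d_j)\,d\tau=(T(\rho_j)-\Delta_j)_+$, Lemma \ref{lem:dual} bounds the integral of the right side by $V(z;\alpha^+)+o(1)$. In the same way, the second stage contributes at most $V(z^{-1};\alpha^-)+o(1)$. The third contributes at most $0$.

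\textbf{Step 2.} Our path may have coinciding coordinates, so we translate it by a vector $\zeta\in\C^m$ with $|\zeta|<\delta$, where $\delta$ is small. Its coordinates stay away from $0$ and $1$, and a rectifiable plane curve has zero area. Hence the translated path lies in $X$ for almost every $\zeta$. For such $\zeta$, the integral of the last sum in \eqref{eq:energy} is finite and independent of $N$.

The translation changes $\dot\rho_j$ and $\dot\eta_j$ by at most $C\delta|\dot z_j|$. As $|\mu_j|=O(N)$ and $q_j\leq1$, it increases the bound on the integral of the first sum in \eqref{eq:energy} by at most $C\delta N$. At the initial point, $\|u_N\|$ is bounded by Proposition \ref{prop:bounded}. With \eqref{eq:Jleu}, we conclude that
\[
\limsup_N\psi_N(z+\zeta)\leq U(z)+C\delta\qquad\text{for almost every }|\zeta|<\delta.
\]
The submean inequality gives $\psi(z)\leq U(z)+C\delta$, and we let $\delta\to0$.
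\end{proof}

\subsection{The lower bound}

\begin{lem}\label{lem:coeff}
For fixed $r,s\geq0$, let $\kappa_N:=J_{(\lambda_{r+1},\dots,\lambda_{N-s})}(1^{N-r-s};\theta)/J_\lambda(1^N;\theta)$. Then
\[
\lim_{N\to\infty}\frac{\ln\kappa_N}{N}=\sum_{k=1}^r\ln C_{\alpha_k^+}+\sum_{k=1}^s\ln C_{\alpha_k^-}.
\]
\end{lem}

\begin{proof}
We remove one entry at a time. Let $\sigma$ be a signature of length $M=N-O(1)$ with $\sum|\sigma_i|=O(N)$ and $\sigma_1/N\to\alpha$. From \eqref{eq:eval} and the estimate $\ln(\Gamma(t+\theta)/\Gamma(t))=\theta\ln t+O(1/t)$ for $t\geq\theta$,
\[
\ln\frac{J_{(\sigma_2,\dots,\sigma_M)}(1^{M-1};\theta)}{J_\sigma(1^M;\theta)}=-\theta\sum_{i=1}^{M-1}\ln\Bigl(1+\frac{\sigma_1-\sigma_{i+1}}{\theta i}\Bigr)+O(\ln N).
\]
We have $0\leq\sigma_1-\sigma_{i+1}\leq CN$, and $\sigma_{\lfloor tN\rfloor}=O(1)$ for each $t\in(0,1)$. By dominated convergence, the right side divided by $N$ tends to
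\[
-\theta\int_0^1\ln\Bigl(1+\frac{\alpha}{\theta t}\Bigr)dt=\ln C_\alpha.
\]
The last entry is removed in the same way, since \eqref{eq:eval} is invariant under $\sigma\mapsto(-\sigma_M,\dots,-\sigma_1)$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\psi=U$ almost everywhere.
\end{prop}

\begin{proof}
Let $F^+$ and $F^-$ be the functions \eqref{eq:F} for $(z,\alpha^+)$ and $(z^{-1},\alpha^-)$, each restricted to sets of its own large indices. For almost every $z$, the moduli $|z_j|$ are distinct and $F^\pm$ have unique maximizers $S^\pm$. Indeed, for fixed moduli, $\Delta_j$ is strictly increasing in $|\arg z_j|$, so ties occur only on a null set. Fix such a point $z$. Write $S^+=\{j_1,\dots,j_r\}$ in decreasing order of modulus and $S^-=\{i_1,\dots,i_s\}$ in increasing order of modulus.

\textbf{Step 1.} Let $O$ be the set of $w\in(\C^*)^m$ for which the unique maximizers are again $S^\pm$, with the same strict orderings of the moduli within $S^\pm$. Uniqueness forces $\alpha_r^+(|w_{j_r}|-1)>\theta$ if $r>0$, since otherwise $j_r$ could be removed. The analogous inequality holds for $1/w_{i_s}$ if $s>0$. It follows that $O$ is open, and that $U$ coincides on $O$ with the harmonic function
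\[
L(w):=\sum_{k=1}^rh_{\alpha_k^+}(w_{j_k})+\sum_{k=1}^sh_{\alpha_k^-}(1/w_{i_k}).
\]
By Proposition \ref{prop:upper} and the maximum principle, it is enough to find one point, in the component of $O$ containing $z$, at which $\psi\geq L$.

\textbf{Step 2.} We deform $z$ within $O$. If $j\notin S^+$ is large for $F^+$, decrease $\rho_j$ with $\Delta_j$ fixed until $j$ is no longer large. This is possible by \eqref{eq:angle}. It leaves $F^+(S^+)$ unchanged and increases no other value of $F^+$. Do the same for $F^-$. Now all coordinates outside $S^+\cup S^-$ lie in the annulus \eqref{eq:annulus}, and we move them to $1$ within it.

Next multiply the coordinates in $S^+$ by $t\geq1$, and divide those in $S^-$ by $t$. The only competitors of $S^+$ are its proper subsets $S$, for which
\[
F^+(S^+)-F^+(S)=\int_0^\infty\sum_{\nu_S(\tau)<k\leq\nu_{S^+}(\tau)}f_k(\tau)\,d\tau-\sum_{j\in S^+\setminus S}\Delta_j.
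\]
The integral is nondecreasing in $t$, because each $f_k$ is nondecreasing. It tends to infinity, because $\alpha_r^+>0$. The $\Delta_j$ are nonincreasing in $t$, and they tend to $0$ uniformly in the arguments of the coordinates. The same holds for $S^-$. So we stay in $O$. Moreover, for large $t$ the whole torus $\mathcal T$ obtained by rotating the coordinates in $S^+\cup S^-$ lies in $O$, in the component of $z$.

\textbf{Step 3.} By Jensen's formula, the mean of $\ln|P|$ over a circle centered at $0$, for a Laurent polynomial $P$, is at least the logarithm of the modulus of its highest term on that circle. The same is true for its lowest term. Apply this successively with the highest terms in $w_{j_1},\dots,w_{j_r}$ and the lowest terms in $w_{i_1},\dots,w_{i_s}$. By \eqref{eq:extreme}, the mean of $\psi_N$ over $\mathcal T$ is at least
\[
\frac1N\Bigl(\ln\kappa_N+\sum_{k=1}^r\lambda_k\ln|w_{j_k}|+\sum_{k=1}^s\lambda_{N+1-k}\ln|w_{i_k}|\Bigr).
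\]
The mean of $h_\alpha$ over a circle $|w|=R>1$ is $\ln C_\alpha+\alpha\ln R$. So by \eqref{eq:VK} and Lemma \ref{lem:coeff}, the last display converges to the mean of $L$ over $\mathcal T$. Hence $\liminf_N\sup_{\mathcal T}(\psi_N-L)\geq0$, and Theorem \ref{thm:hartogs} gives $\sup_{\mathcal T}(\psi-L)\geq0$. The supremum is attained by upper semicontinuity, which provides the required point.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Every subsequential limit of $\psi_N$ equals $U$, so $\psi_N\to U$ in $L^1_{\mathrm{loc}}$. Let $x\in(0,\infty)^m$. Theorem \ref{thm:hartogs} and Proposition \ref{prop:upper} give $\limsup\psi_N(x)\leq U(x)$. Since $J_N$ has nonnegative coefficients and exponents $O(N)$, for $z$ near $x$ we have
\[
\psi_N(z)\leq\psi_N(|z_1|,\dots,|z_m|)\leq\psi_N(x)+C|z-x|.
\]
Average over a ball of radius $\delta$ around $x$, let $N\to\infty$, and then let $\delta\to0$. This gives $\liminf\psi_N(x)\geq U(x)$.
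\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}(b)]
Let $z\in W\setminus\DD^m$. Suppose that $z_j\notin\Omega(\alpha_1^+)$; the case $1/z_j\notin\Omega(\alpha_1^-)$ is the same. Then $j$ is large and $h_{\alpha_1^+}(z_j)\geq0$. If we slightly increase $|z_j|$ with the argument fixed, then $g_{\alpha_1^+}(\rho_j)$ strictly increases and $\Delta_j$ does not increase. By \eqref{eq:hg}, we reach a point of $W$ where $U\geq h_{\alpha_1^+}(z_j)>0$. By Theorem \ref{thm:growth}, the mean of $\psi_N$ over a small ball around this point has a positive limit.
\end{proof}

\section{Rate of factorization: proof of Theorem \ref{thm:rate}}\label{sec:rate}

\subsection{The Pieri integral formula for complex arguments}

The next identity is a special case of a theorem of Kuznetsov, Mangazeev and Sklyanin. For the real arguments allowed in \cite[Thm. 3.1]{Cu}, it becomes Cuenca's Pieri integral formula when the roots of $\chi_t$ are used as the variables of integration.

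\begin{prop}\label{prop:pieri}
Let $m<N$, and let $t=(t_0,\dots,t_m)$ have the Dirichlet distribution with parameters $((N-m)\theta,\theta,\dots,\theta)$. For $x_1,\dots,x_m,y\in\C^*$, put $x_0=1$ and
\[
\chi_t(\zeta):=\sum_{i=0}^mt_i\,(\zeta-yx_i)\prod_{0\leq k\leq m,\ k\neq i}(\zeta-x_k).
\]
If $\Phi_N(\chi)$ denotes the value of $J_N$ at the $m+1$ roots of $\chi$, then
\[
J_N(x_1,\dots,x_m)\,J_N(y)=\E\,\Phi_N(\chi_t).
\]
\end{prop}

\begin{proof}
For a symmetric polynomial $f$ in $N$ variables, let $(Q_yf)(x_1,\dots,x_N)$ be the mean of $f$ at the roots of $\sum_{i=1}^Nt_i(\zeta-yx_i)\prod_{k\neq i}(\zeta-x_k)$, where $(t_1,\dots,t_N)$ is Dirichlet with all parameters equal to $\theta$. It is proved in \cite[Sec. 4]{KMS} that Jack polynomials are eigenfunctions of $Q_y$. The product of the roots is always $yx_1\cdots x_N$, so this extends to signatures. Evaluation at $x=1^N$ shows that the eigenvalue of $J_\lambda$ is $J_N(y)$. Now set $x_{m+1}=\dots=x_N=1$ and $t_0=t_{m+1}+\dots+t_N$.
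\end{proof}

\subsection{The upper bound}

By induction on the number of variables and Theorem \ref{thm:domain}(a), it suffices to prove that
\begin{equation}\label{eq:step}
J_N(x_1,\dots,x_m,y)-J_N(x_1,\dots,x_m)J_N(y)=O(1/N)\qquad\text{on }K^{m+1}.
\end{equation}
The roots of $\chi_t$ may leave $\DD$, and then $\Phi_N(\chi_t)$ may be exponentially large. We deal with this by analytic continuation from a neighborhood of $1^{m+1}$.

Let $\mathcal P$ be the open set of monic polynomials of degree $m+1$ with all roots in $\DD$. The functions $\Phi_N$ are holomorphic on $\mathcal P$, and uniformly bounded on its compact subsets by Theorem \ref{thm:domain}(a). Choose a connected open set $W\supset K\cup\{1\}$ with compact closure in $\DD$.

When $t_0=1$, the roots of $\chi_t$ are $x_1,\dots,x_m,y$. So there is $\epsilon\in(0,1)$ such that $\chi_t$ stays in a fixed compact subset of $\mathcal P$ for $(x,y)\in W^{m+1}$ and $t_0\geq1-\epsilon$. As $\chi_t$ is affine in $t$, Cauchy's estimates give $\Phi_N(\chi_t)=J_N(x,y)+O(1-t_0)$ in this range. The variable $t_0$ has the Beta distribution with parameters $((N-m)\theta,m\theta)$, so $\E(1-t_0)=m/N$ and $\mathbb P(t_0<1-\epsilon)=O(e^{-cN})$. Therefore
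\[
A_N(x,y):=\E\bigl[\Phi_N(\chi_t)\mathbf 1_{\{t_0\geq1-\epsilon\}}\bigr]=J_N(x,y)+O(1/N)\qquad\text{on }W^{m+1}.
\]

The functions $G_N(x,y):=J_N(x)J_N(y)-A_N(x,y)$ are holomorphic and uniformly bounded on $W^{m+1}$. At the point $1^{m+1}$ we have $\chi_t=(\zeta-1)^{m+1}$ for every $t$. Hence, for $(x,y)$ in a small ball $B$ around this point, all the $\chi_t$ lie in a fixed compact subset of $\mathcal P$. Proposition \ref{prop:pieri} then gives
\[
G_N=\E\bigl[\Phi_N(\chi_t)\mathbf 1_{\{t_0<1-\epsilon\}}\bigr]=O(e^{-cN})\qquad\text{on }B.
\]
Any subharmonic limit of a subsequence of $N^{-1}\ln|G_N|$ is thus at most $0$ on $W^{m+1}$ and at most $-c$ on $B$. By the maximum principle it is negative everywhere. Theorem \ref{thm:hartogs} now shows that $G_N$ is exponentially small on $K^{m+1}$, and \eqref{eq:step} follows.

\subsection{Optimality}

The normalized Jack polynomial in all $N$ variables is the generating function of an exchangeable random vector $(k_1,\dots,k_N)$ of integers with constant sum. Consequently
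\[
\frac{\partial^2}{\partial z_1\partial z_2}\bigl(J_N(z_1,z_2)-J_N(z_1)J_N(z_2)\bigr)\Big|_{z_1=z_2=1}=\operatorname{Cov}(k_1,k_2)=-\frac{\operatorname{Var}(k_1)}{N-1}.
\]
By Theorem \ref{thm:domain}(a), $\operatorname{Var}(k_1)$ converges to the variance of the distribution with generating function $\Psi$. This variance is positive unless $\Psi$ is a power of $z$. Cauchy's estimates near $(1,1)$, with $z_3=\dots=z_m=1$, give the lower bound $c/N$. Theorem \ref{thm:rate} is proved.\hfill$\square$

\end{document}
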